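# Alternating one-register tree automata without faulty counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurdziński and Lazić proved that nonemptiness of forward alternating one-register automata on finite data trees is decidable and not primitive recursive. For safety acceptance they proved that inclusion is decidable, nonuniversality is not primitive recursive, and nonemptiness is not elementary. We give a short proof of all these statements from textbook facts. The algorithms apply Dickson's lemma to single configurations. All three lower bounds come from one reduction, based on seven recursive equations for Ackermann's function. The reduction also shows that safety nonemptiness is not primitive recursive. That problem is in fact Ackermann-complete.

## 1. Introduction

**Theorem.** *For forward alternating tree automata with one register:*

**(a)** *Nonemptiness over finite data trees is decidable and not primitive recursive.*

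**(b)** *With safety acceptance over finite or infinite data trees, inclusion is decidable, and hence so are nonemptiness and nonuniversality. Neither nonemptiness nor nonuniversality is primitive recursive.*

Part (a) is Theorem 3.1 of Jurdziński and Lazić [6]. Part (b) is their Theorem 4.1, with the lower bound for nonemptiness strengthened from "not elementary" to "not primitive recursive".

### Previous proofs

For decidability, [6] translates the automata into tree automata with faulty counters. It then orders finite sets of counter configurations using Higman's lemma, and applies the theory of well-structured transition systems [5]. Part (b) needs a second counter model, with transfers, and a computation of bases of upward-closed sets.

The simplest earlier proof of decidability in (a) that we know is Figueira's [3], which also covers stronger automata. It removes the counters, but keeps the sets of configurations, Higman's lemma and the appeal to [5]. It does not treat infinite trees or reprove the lower bounds.

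The two non-primitive-recursive lower bounds in [6] are imported from results on data words [2, 8]. Those rest on Schnoebelen's hardness theorem for lossy machines [12], whose streamlined proof is [13]; see also Urquhart [14]. That proof computes Ackermann's function and its inverse with unreliable counters, and shows that a successful run has made no error. The nonelementary bound in [6] has a separate two-stage proof. The exact complexity of safety nonemptiness is left open there, and we know of no later resolution.

### What is new

1. **One self-contained reduction gives all three lower bounds** (Section 4). It replaces the hardness theorem for lossy machines, the encodings into data words, and the separate nonelementary construction. Its equations describe a computation exactly, and are verified by three short inductions.
2. **Safety is decided by a counting observation** (Lemma 4): a tree of height $n$ contains fewer than $2^n$ data. No auxiliary model is needed.
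3. **Finite trees are handled one branch at a time** (Lemma 3). This removes sets of configurations, Higman's lemma and well-structured systems. The ingredients here are known, and the simplification lies in combining them.
4. **Safety nonemptiness is Ackermann-complete** (Section 5).

Our reduction uses branching, so it does not reprove the lower bounds for words, which are not part of the theorem. On words, safety nonemptiness is only ExpSpace-complete [8].

### Borrowed ideas and tools

Counting data by their sets of states, and representing a number by a set of data, are as in [2, 6]. Working directly with configurations follows [3]. The branchwise argument is Kripke's [7], and has been used for counter systems in [4, 9]. The descending chain in Lemma 4 is the usual backward iteration [1]. Complementary counters go back to Lipton [10]. Producing an Ackermannian number and later checking against it follows [13, 14], and checking bounds in side branches follows [6].

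The proof of the theorem uses only these standard facts:

- König's lemma and the Knaster–Tarski theorem.
- Dickson's lemma: every infinite sequence $v_0,v_1,\dots$ in $\mathbb N^d$ has $i<j$ with $v_i\le v_j$.
- Ackermann's function eventually exceeds every primitive recursive function.
- Counter machines compute primitive recursive functions in primitive recursive time.

## 2. The automata

The model is that of [6]. Data are only compared for equality, so we take them to be natural numbers.

A *tree* is a nonempty prefix-closed subset of $\{0,1\}^*$ in which each node has two children or none. In a *data tree*, the root is an inner node, and each inner node has a label $(a,e)$ consisting of a letter from a finite alphabet $\Sigma$ and a datum.

An *automaton* $\mathcal A=(\Sigma,Q,q_I,F,\delta)$ has a finite set of states $Q$, an initial state $q_I$ and final states $F\subseteq Q$. For each state $q$, letter $a$ and truth value $b$, it has a positive Boolean formula $\delta(q,a,b)$. This is built from $\top$, $\bot$ and atoms $r(i)$ and $r(i,\downarrow)$, where $r\in Q$ and $i\in\{0,1\}$.

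A *thread* is a pair $(q,d)$ of a state and a datum. A *configuration* is a finite set of threads. It is *final* if all its states are in $F$, and $\mathrm{Fin}$ denotes the set of final configurations. There is a *transition*
$$G\xrightarrow{a,e}H_0,H_1$$
if, for every $(q,d)\in G$, the formula $\delta(q,a,[d=e])$ is true when

- $r(i)$ is read as $(r,d)\in H_i$, and
- $r(i,\downarrow)$ is read as $(r,e)\in H_i$.

A *derivation* is a tree, possibly a single node, with a configuration at every node and a label $(a,e)$ at every inner node. Each inner node must make a transition to its children under its label. The derivation is *final* if all its leaves carry final configurations. A *run* on a data tree is a derivation over that tree whose root configuration contains the *initial thread* $(q_I,e)$, where $e$ is the root's datum.

The three languages of $\mathcal A$ are:

- $L^{\rm saf}(\mathcal A)$, the data trees that have a final run;
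- $L^{\rm cos}(\mathcal A)$, those that have a final run whose configurations are empty from some depth on;
- $L^{\rm fin}(\mathcal A)$, the finite data trees that have a final run.

Thus $L^{\rm fin}(\mathcal A)\subseteq L^{\rm cos}(\mathcal A)\subseteq L^{\rm saf}(\mathcal A)$.

The *dual* automaton $\overline{\mathcal A}$ swaps $F$ with $Q\setminus F$, $\wedge$ with $\vee$, and $\top$ with $\bot$. The following standard fact is needed only for inclusion and nonuniversality.

**Lemma 1.** *$L^{\rm cos}(\overline{\mathcal A})$ is the complement of $L^{\rm saf}(\mathcal A)$.*

*Proof.* Fix a data tree. Let $K_u$ be the finite set of threads whose datum appears on the path from the root to $u$. Define $W^n_u\subseteq K_u$ from the bottom up:

- if $|u|\ge n$, take all of $K_u$;
- otherwise, at a leaf, take the threads with final states;
- otherwise, take the threads whose transition formula is true for $W^n_{u0},W^n_{u1}$.

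These finite sets decrease with $n$, and their limits form a final derivation of $\mathcal A$. For each $n$, by De Morgan's laws, the sets $K_u\setminus W^n_u$ form a final derivation of $\overline{\mathcal A}$ that is empty from depth $n$ on. The initial thread lies at the root of one of these derivations. So the tree belongs to at least one of the two languages.

Suppose it belongs to both. Two sets of atoms that satisfy a positive formula and its dual must intersect. So a thread common to the two runs at an inner node yields a common thread at a child. Starting from the initial thread, we obtain either an infinite branch of common threads, or a leaf with a state in both $F$ and $Q\setminus F$. Both are impossible. ∎

## 3. Decidability

All decision procedures below are uniform in the automaton.

The *bundle* of a datum $d$ in $G$ is $\{q:(q,d)\in G\}$. For each nonempty $B\subseteq Q$, let $\#G(B)$ be the number of data with bundle $B$. Write $G\preceq H$ if $\#G\le\#H$ componentwise. In that case some permutation of the data maps $G$ into $H$.

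A sequence of configurations is *bad* if it has no $i<j$ with $G_i\preceq G_j$. By Dickson's lemma, bad sequences are finite. A set $X$ of configurations is *lower* if $G\preceq H\in X$ implies $G\in X$. For example, $\mathrm{Fin}$ is lower.

Let $\mathrm{Pre}(X)$ be the set of configurations that have a transition *into* $X$, meaning that $H_0,H_1\in X$. Call a transition $G\xrightarrow{a,e}H_0,H_1$ *small* if

- $e$ occurs in $G$ or is the least datum that does not, and
- every datum of $H_0$ and $H_1$ equals $e$ or occurs in $G$.

Each configuration has finitely many small transitions, and we can list them.

**Lemma 2.** *Let $X$ be lower. Then $\mathrm{Pre}(X)$ is lower, and each of its members has a small transition into $X$. In particular, $\mathrm{Pre}(X)$ is decidable if $X$ is.*

*Proof.* A transition remains valid if we permute the data or delete threads from its source, and $X$ is closed under permutations. So $\mathrm{Pre}(X)$ is lower.

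Now take a transition from $G$ into $X$. If $e$ does not occur in $G$, swap it with the least such datum. Then delete from $H_0,H_1$ all threads whose datum is neither $e$ nor in $G$. No atom refers to these threads, and the vectors $\#H_i$ only decrease. ∎

Say that $I\subseteq Q$ *starts into* $X$ if there is a transition $I\times\{0\}\xrightarrow{a,0}H_0,H_1$ into $X$. For decidable lower $X$ this is decidable, because as above we may take $H_0,H_1\subseteq Q\times\{0\}$.

### Finite trees

Let $T^*$ be the set of root configurations of finite derivations whose leaves all lie in $T$.

**Lemma 3.** *If $T$ is lower and decidable, then so is $T^*$.*

*Proof.* Put $T_0=T$ and $T_{n+1}=T\cup\mathrm{Pre}(T_n)$, so that $T_n$ corresponds to derivations of height at most $n$. By Lemma 2 these sets are lower and decidable. Hence their union $T^*$ is lower. Let the *rank* of $G\in T^*$ be the least $n$ with $G\in T_n$. If $G\preceq H\in T^*$, then the rank of $G$ is at most that of $H$.

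Given $G$, consider the bad sequences that start at $G$ and in which each step goes to one of the two targets of a small transition. They form a finitely branching tree with no infinite branch. By König's lemma this tree is finite, so we can construct it and find its height $h$.

If $G\in T^*$, Lemma 2 gives a derivation from $G$, with leaves in $T$, in which every transition is small and strictly lowers the rank. Each of its branches is therefore a bad sequence, so its height is at most $h$. Hence $G\in T^*$ if and only if $G\in T_h$, which we can decide. ∎

In a run we may rename the root's datum to $0$ and drop all root threads except the initial one. So $L^{\rm fin}(\mathcal A)\ne\emptyset$ if and only if $\{q_I\}$ starts into $\mathrm{Fin}^*$. **This proves decidability in (a).**

### Safety

Let $\mathrm{Saf}$ be the set of root configurations of final derivations, finite or infinite.

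**Lemma 4.** *$\mathrm{Saf}$ is lower and decidable.*

*Proof.* Let $S_0$ be the set of all configurations, and put $S_{n+1}=\mathrm{Fin}\cup\mathrm{Pre}(S_n)$. These sets are lower and decidable, and $S_0\supseteq S_1\supseteq\dots\supseteq\mathrm{Saf}$.

If $S_n=S_{n+1}$, then every nonfinal member of $S_n$ has a transition into $S_n$. Repeating such transitions builds a final derivation, so $S_n=\mathrm{Saf}$. Such an $n$ exists, since otherwise any choice of $G_i\in S_i\setminus S_{i+1}$ would give an infinite bad sequence.

It remains to recognise this $n$. We claim:

> Capping the entries of $\#G$ at $2^n$ does not affect whether $G\in S_n$.

Given the claim, we test $S_n=S_{n+1}$ on one configuration for each vector with entries at most $2^{n+1}$.

Since $S_n$ is lower, it suffices to show that if $G\in S_n$ and $\#G(B)\ge2^n$, then adding one more datum with bundle $B$ keeps us in $S_n$. Membership in $S_n$ means being the root of a derivation of height at most $n$ whose leaves at depth less than $n$ are final. Such a derivation has fewer than $2^n$ inner nodes. So some datum $d$ with bundle $B$ in $G$ labels none of them.

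Take a datum $d'$ that occurs nowhere in the derivation, and add $(q,d')$ wherever $(q,d)$ occurs. Both $d$ and $d'$ fail every equality test, so the result is again such a derivation. ∎

Safety nonemptiness is now decided by asking whether $\{q_I\}$ starts into $\mathrm{Saf}$.

For inclusion, take automata $\mathcal A_1,\mathcal A_2$ with initial states $q_I^1,q_I^2$. Let $\mathcal B$ be the disjoint union of $\mathcal A_1$ and $\overline{\mathcal A_2}$. A derivation of $\mathcal B$ is just a pair of derivations over the same labelled tree. By Lemma 4, the set
$$T=\mathrm{Fin}(\mathcal B)\cup\mathrm{Saf}(\mathcal A_1)$$
of configurations of $\mathcal B$ is lower and decidable. We claim that
$$L^{\rm saf}(\mathcal A_1)\not\subseteq L^{\rm saf}(\mathcal A_2)\iff\{q_I^1,q_I^2\}\text{ starts into }T^*.$$

By Lemma 1, the left side says that some data tree carries a final run of $\mathcal A_1$ and a final run of $\overline{\mathcal A_2}$, the latter empty from some depth on. Cutting both runs at that depth gives the right side. Conversely, take a finite derivation witnessing the right side, and extend each nonfinal leaf by a final derivation of $\mathcal A_1$. This gives two such runs.

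The right side is decidable by Lemma 3. **This proves decidability in (b).**

## 4. The lower bounds

Ackermann's function is given by
$$A_0(x)=x+1,\qquad A_{k+1}(x)=A_k^{\,x+1}(1),$$
where the exponent denotes iteration. By induction, $A_k(x)>x$.

A *counter machine* is a deterministic program whose counters start at zero. Its instructions are increments, zero-tests combined with decrements, and halts. We reduce from the following problem.

> **Long Run.** Given a counter machine $M$ and a number $n$, does $M$ run for at least $N=A_n(n)$ steps?

This problem is not primitive recursive, by the usual diagonal argument. List all machines as $M_0,M_1,\dots$, primitive recursively and each infinitely often. Let $M[n]$ be $M$ preceded by $n$ increments of its first counter. If Long Run were primitive recursive, there would be a machine $D$ and a primitive recursive $h$ with the following behaviour. If $M_n[n]$ runs for at least $A_n(n)$ steps, then $D[n]$ halts in fewer than $h(n)$ steps. Otherwise $D[n]$ never halts. Any $n$ with $M_n=D$ and $h(n)\le A_n(n)$ gives a contradiction.

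### 4.1 Systems of equations

*Terms* are built from variables and $0$ by the operations $t+1$ and $t\ominus1=\max(t-1,0)$. *Formulas* are built by $\wedge$ and $\vee$ from *tests* $[t=0]$ and *calls* $P(t_1,\dots,t_m)$. For a constant $c$, we write $[t\le c]$ for the test that $t$ is zero after $c$ applications of $\ominus1$.

A *system* has finitely many predicate symbols, including a nullary symbol $\mathrm{Start}$. Each symbol has one equation $P(x_1,\dots,x_m)=\varphi_P$, where $\varphi_P$ is a formula in these variables.

An *interpretation* assigns to each $m$-ary symbol a **downward-closed** subset of $\mathbb N^m$. Terms are monotone, so the right-hand sides define a monotone operator $\Phi$ on the complete lattice of interpretations. A *solution* is a fixed point of $\Phi$. By the Knaster–Tarski theorem, for every interpretation $J$:

- if $J\subseteq\Phi(J)$, then $J$ is contained in a solution;
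- if $\Phi(J)\subseteq J$, then $J$ contains a solution.

### 4.2 From machines to equations

**Proposition 5.** *From $M$ and $n$ one can construct a system such that, in every solution, $\mathrm{Start}$ is true if and only if $M$ runs for at least $N=A_n(n)$ steps.*

*Proof.* We give the equations in three groups. The claims refer to an arbitrary solution of the whole system.

For $0\le k\le n$ there are symbols $L_k,R_k,E_k,C_k$ of arity $1+n-k$. Below, $z$ is a tuple of variables of the appropriate length, and equations that mention $k$ are included for all $0\le k<n$. We write $P(\cdot,z)$ for the set $\{y:P(y,z)\}$.

**Step 1: comparing a number with $N$.**
$$
\begin{aligned}
L_0(y,z)&=R_0(y\ominus1,z)&&(1)\\
L_{k+1}(y,z)&=L_k(y,0,z)&&(2)\\
R_k(y,c,z)&=[y\le1]\vee\big(R_{k+1}(c+1,z)\wedge L_k(y,c+1,z)\big)&&(3)\\
R_n(y)&=[y\le n]&&(4)
\end{aligned}
$$
The variable $c$ counts iterations of level $k$, and the guard $R_{k+1}(c+1,z)$ limits their number.

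*Claim A. If $R_k(\cdot,z)=[0,r]$, then $L_k(\cdot,z)=[0,A_k(r)]$.*

For $k=0$ this follows from (1). Assume the claim for $k$, and let $R_{k+1}(\cdot,z)=[0,r]$. We show, for $c=r,r-1,\dots,0$ in turn, that
$$R_k(\cdot,c,z)=[0,A_k^{\,r-c}(1)]\quad\text{and}\quad L_k(\cdot,c,z)=[0,A_k^{\,r-c+1}(1)].$$
The second equality follows from the first by the claim for $k$. For the first, use (3). If $c=r$, the guard is false and we get $[0,1]$. If $c<r$, the guard is true and we get $[0,1]\cup L_k(\cdot,c+1,z)=[0,A_k^{\,r-c}(1)]$.

Taking $c=0$ and using (2) proves the claim for $k+1$. By (4), we conclude that
$$L_n(y)\iff y\le N.$$

**Step 2: producing $N$.** The equation for $C_n$ is given in Step 3.
$$
\begin{aligned}
E_0(x,z)&=C_0(x+1,z)&&(5)\\
E_{k+1}(x,z)&=E_k(1,x,z)&&(6)\\
C_k(y,c,z)&=C_{k+1}(y,z)\wedge\big([c=0]\vee E_k(y,c\ominus1,z)\big)&&(7)
\end{aligned}
$$

*Claim B. $E_k(x,z)\iff C_k(A_k(x),z)$.*

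For $k=0$ this is (5). Assume the claim for $k$. We show by induction on $c$ that, for all $y$,
$$C_k(y,c,z)\iff C_{k+1}(A_k^{\,c}(y),z).$$
For $c=0$ this is (7). For $c+1$, the second conjunct of (7) is
$$E_k(y,c,z)\iff C_k(A_k(y),c,z)\iff C_{k+1}(A_k^{\,c+1}(y),z).$$
It implies the first conjunct, because $C_{k+1}$ is downward closed. This completes the induction on $c$.

The last display with $y=1$ and $c=x$, together with (6), proves the claim for $k+1$. In particular,
$$E_n(n)\iff C_n(N).$$

**Step 3: running the machine.** Let $M$ have $m$ counters, and let $\mathbf 1_i$ be the $i$-th unit vector. Each instruction $\ell$ gets a symbol $P_\ell(s,x,x')$, where $x$ and $x'$ are $m$-tuples.

If $\ell$ is "halt", put
$$P_\ell(s,x,x')=[s=0].$$
If $\ell$ is "increment counter $i$ and go to $\ell'$", put
$$P_\ell(s,x,x')=[s=0]\vee P_{\ell'}(s\ominus1,\;x+\mathbf 1_i,\;x'\ominus\mathbf 1_i).$$
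If $\ell$ is "if counter $i$ is zero go to $\ell'$, else decrement it and go to $\ell''$", put
$$
\begin{aligned}
P_\ell(s,x,x')=[s=0]&\vee\big([x_i=0]\wedge P_{\ell'}(s\ominus1,x,x')\big)\\
&\vee\big(L_n(x'_i+1)\wedge P_{\ell''}(s\ominus1,\;x\ominus\mathbf 1_i,\;x'+\mathbf 1_i)\big).
\end{aligned}
$$

*Claim C. Suppose $x_i+x'_i=N$ and $s\le x'_i$ for all $i$. Then $P_\ell(s,x,x')$ holds if and only if $M$ runs for at least $s$ steps from instruction $\ell$ with counter values $x$.*

We use induction on $s$. The cases $s=0$ and "halt" are clear. Let $s>0$. Then $x'_i\ge1$, so an increment preserves the hypothesis, with $s-1$ in place of $s$. For a conditional, Step 1 gives
$$L_n(x'_i+1)\iff x'_i<N\iff x_i>0.$$
So exactly the correct branch is enabled, and it too preserves the hypothesis. This proves the claim.

Finally, with $\ell_0$ the first instruction, put
$$C_n(y)=P_{\ell_0}\big(y,(0,\dots,0),(y,\dots,y)\big),\qquad \mathrm{Start}=E_n(n).$$
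By Step 2, $\mathrm{Start}$ is equivalent to $C_n(N)$. By Claim C, this holds if and only if $M$ runs for at least $N$ steps. ∎

### 4.3 From equations to automata

**Proposition 6.** *From a system one can construct an automaton $\mathcal A$ such that:*

1. *if $L^{\rm saf}(\mathcal A)\neq\emptyset$, then $\mathrm{Start}$ is true in some solution;*
2. *if $\mathrm{Start}$ is true in every solution, then $L^{\rm fin}(\mathcal A)\neq\emptyset$.*

*Proof.* We first bring every equation $P(x)=\varphi_P$, where $x=(x_1,\dots,x_m)$, into one of the six forms in the table below.

Name each subformula by a new symbol, and write each test $[t=0]$ as a call $Z(t)$, where $Z(y)=[y=0]$. Every term is a variable or $0$ followed by unary operations. So a call can first copy these variables or zeros into place, and then apply the operations one at a time. For example, $P(u)=P'(u+1,0,u)$ becomes $P(u)=P''(u,0,u)$ and $P''(u,v,w)=P'(u+1,v,w)$. The new symbols are abbreviations, so the solutions are unchanged on the old symbols.

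The automaton has a *control state* $P$ for each symbol, and a state $q_j$ for each argument position $j$. The number of threads in state $q_j$ represents $x_j$. The initial state is $\mathrm{Start}$, and no state is final.

The letters are the pairs $(P,b)$ with $b\in\{0,1\}$. On the letter $(P,b)$, every control state other than $P$ has the formula $\bot$. The remaining formulas are in the table, where "match" means that $j=i$ and the thread's datum equals the node's datum.

| | $\varphi_P$ | state $P$ | state $q_j$ |
|---|---|---|---|
| zero | $[x_i=0]$ | $\top$ | $\bot$ if $j=i$, else $\top$ |
| or | $P_0(x)\vee P_1(x)$ | $P_b(0)$ | $q_j(0)$ |
| and | $P_0(x)\wedge P_1(x)$ | $P_0(0)\wedge P_1(1)$ | $q_j(0)\wedge q_j(1)$ |
| copy | $P_0(x_{\sigma(1)},\dots,x_{\sigma(p)})$ | $P_0(0)$ | $\bigwedge_{l:\,\sigma(l)=j}q_l(0)$ |
| inc | $P_0(x+\mathbf 1_i)$ | $P_0(0)\wedge q_i(0,\downarrow)$ | $\bot$ if match, else $q_j(0)$ |
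| dec | $P_0(x\ominus\mathbf 1_i)$ | $P_0(0)$ | $\top$ if match, else $q_j(0)$ |

In the last two columns, the arguments $0$ and $1$ denote children. In the copy row, $\sigma$ takes values in $\{0,\dots,m\}$, the variable $x_0$ stands for $0$, and an empty conjunction is $\top$.

**Proof of 1.** Define an interpretation $J$ as follows. $P(x)$ holds if *some* configuration in $\mathrm{Saf}$ has a thread in state $P$ and *at least* $x_j$ threads in state $q_j$ for each $j\le m$. This is downward closed in $x$.

Take such a configuration and a final derivation from it. The root is not a leaf, since no state is final. Its letter must be $(P,b)$ for some $b$, and its children $H_0,H_1$ lie in $\mathrm{Saf}$. Now read off the table.

- *Zero.* There is no thread in state $q_i$, so $x_i=0$.
- *Or, and, copy.* The threads are passed on, so the children witness the required calls.
- *Inc.* The node's datum differs from the data of all threads in state $q_i$. So $H_0$ has at least $x_i+1$ such threads.
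- *Dec.* At most one thread matches. So $H_0$ has at least $x_i\ominus1$ threads in state $q_i$.

In the last two cases the other counts do not decrease. So in every case $\varphi_P(x)$ holds in $J$. Thus $J\subseteq\Phi(J)$, and $J$ is contained in a solution. If $L^{\rm saf}(\mathcal A)\ne\emptyset$, then $\mathrm{Start}$ is true in $J$, and hence in that solution.

**Proof of 2.** Define an interpretation $J'$ as follows. $P(x)$ holds if $\mathrm{Fin}^*$ contains *every* configuration that consists of one thread in state $P$ and *at most* $x_j$ threads in state $q_j$ for each $j\le m$. This too is downward closed.

Suppose $\varphi_P(x)$ holds in $J'$, and let $G$ be such a configuration. Read the letter $(P,b)$ and a datum $e$, chosen arbitrarily except as follows.

- *Or.* Let $b$ select a true disjunct.
- *Inc.* Let $e$ be a datum that does not occur in $G$.
- *Dec.* Let $e$ be the datum of a thread in state $q_i$, if there is one.

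No thread of $G$ meets the formula $\bot$; in the zero case this is because $x_i=0$. Let $H_0,H_1$ consist of exactly the threads that the table requests. Each $H_i$ is either empty or lies in $\mathrm{Fin}^*$ by the truth of the corresponding call in $J'$. So $G\in\mathrm{Fin}^*$.

Thus $\Phi(J')\subseteq J'$, and $J'$ contains a solution. If $\mathrm{Start}$ is true in every solution, we obtain a finite final derivation from $\{(\mathrm{Start},0)\}$, whose root is not a leaf. The data of control threads are never tested and never passed to a state $q_j$. So we may replace them all by the root's datum, which gives a final run on a finite data tree. ∎

### 4.4 Conclusion

Apply Propositions 5 and 6 to an instance $(M,n)$ of Long Run. Both constructions take polynomial time when $n$ is written in unary. The resulting languages
$$L^{\rm fin}(\mathcal A)\subseteq L^{\rm cos}(\mathcal A)\subseteq L^{\rm saf}(\mathcal A)$$
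are all nonempty if the answer is yes, and all empty if it is no.

Hence neither nonemptiness over finite trees nor safety nonemptiness is primitive recursive. By Lemma 1, $L^{\rm cos}(\mathcal A)$ is the complement of $L^{\rm saf}(\overline{\mathcal A})$, so safety nonuniversality is not primitive recursive either. **This completes the proof of the theorem.** ∎

## 5. The exact complexity of safety nonemptiness

This section is not needed for the theorem. The class Ack consists of the problems decidable in time $A_{p(n)}(p(n))$ for some primitive recursive $p$. It does not depend on the machine model, and it absorbs elementary overheads [11].

We use one further result, a special case of the length function theorem for Dickson's lemma ([4]; for bounds uniform in the dimension, see [11, §§3.2 and 4]):

> There is a primitive recursive $p$ such that every bad sequence $v_0,v_1,\dots$ in $\mathbb N^d$ with $\|v_i\|_\infty\le2^{i+1}$ has length at most $A_{p(d)}(p(d))$.

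**Corollary.** *Safety nonemptiness is Ack-complete under primitive recursive reductions.*

*Proof.* Every problem in Ack reduces to Long Run. Take a counter machine that decides it, make it load the input and loop instead of accepting, and choose $n$ so that $A_n(n)$ exceeds the time needed to reach a decision. Section 4 then gives hardness.

For membership, use the algorithm of Lemma 4. By the capping claim, the configurations $G_i\in S_i\setminus S_{i+1}$ can be chosen with $\|\#G_i\|_\infty\le2^{i+1}$. Their vectors form a bad sequence in dimension $d=2^{|Q|}-1$. So the chain stabilises at an index $n\le A_{p(d)}(p(d))$. Finding this index, and testing whether $\{q_I\}$ starts into $S_n$, takes time elementary in $n$ and the size of $\mathcal A$. ∎

## References

1. P. A. Abdulla, K. Čerāns, B. Jonsson and Y.-K. Tsay. Algorithmic analysis of programs with well quasi-ordered domains. *Information and Computation* 160, 2000.
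2. S. Demri and R. Lazić. LTL with the freeze quantifier and register automata. *ACM Transactions on Computational Logic* 10(3), 2009.
3. D. Figueira. Alternating register automata on finite data words and trees. *Logical Methods in Computer Science* 8(1:22), 2012. arXiv:1202.3957.
4. D. Figueira, S. Figueira, S. Schmitz and Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's Lemma. *LICS 2011*, 269–278. arXiv:1007.2989.
5. A. Finkel and Ph. Schnoebelen. Well-structured transition systems everywhere! *Theoretical Computer Science* 256, 63–92, 2001.
6. M. Jurdziński and R. Lazić. Alternating automata on data trees and XPath satisfiability. *ACM Transactions on Computational Logic* 12(3), 2011. arXiv:0805.0330.
7. S. A. Kripke. The problem of entailment (abstract). *Journal of Symbolic Logic* 24, 324, 1959.
8. R. Lazić. Safety alternating automata on data words. *ACM Transactions on Computational Logic* 12(2), 2011. arXiv:0802.4237.
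9. R. Lazić and S. Schmitz. Nonelementary complexities for branching VASS, MELL, and extensions. *ACM Transactions on Computational Logic* 16(3), 2015.
10. R. J. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.
11. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Transactions on Computation Theory* 8(1), 2016. arXiv:1312.5686.
12. Ph. Schnoebelen. Verifying lossy channel systems has nonprimitive recursive complexity. *Information Processing Letters* 83(5), 2002.
13. Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. *MFCS 2010*, LNCS 6281.
14. A. Urquhart. The complexity of decision procedures in relevance logic II. *Journal of Symbolic Logic* 64(4), 1999.
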